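\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{The exact Lebesgue constant for Leja points in the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Lebesgue function of the first $k$ Leja points of the unit disk is maximal at the next Leja point. This gives the exact value of the Lebesgue constant for every $k$, and improves the upper bounds of Chkifa and of Ouna\"{\i}es by a power of $k$ for almost all $k$.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

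A sequence $(e_k)_{k\ge0}$ in a compact set $K\subset\C$ is called a Leja sequence if
\begin{equation}\label{Leja}
\abs{w_k(e_k)}=\max_{z\in K}\abs{w_k(z)}\quad(k\ge1),\qquad\text{where}\quad w_k(z)=\prod_{j=0}^{k-1}(z-e_j).
\end{equation}
This construction goes back to Edrei \cite{Ed} and Leja \cite{Le}. Its sections $E_k=(e_0,\dots,e_{k-1})$ provide nested sets of nodes for polynomial interpolation. The fundamental Lagrange polynomials, the Lebesgue function and the Lebesgue constant of $E_k$ are
\[
l_{j,E_k}(z)=\prod_{i=0,\,i\ne j}^{k-1}\frac{z-e_i}{e_j-e_i},\qquad
\lambda_{E_k}(z)=\sum_{j=0}^{k-1}\abs{l_{j,E_k}(z)},\qquad
\Lambda_{E_k}=\max_{z\in K}\lambda_{E_k}(z).
\]
The number $\Lambda_{E_k}$ is the norm of the interpolation operator on $\mathcal C(K)$. It is therefore the largest factor by which an error in the data can be amplified, and the interpolation error is at most $1+\Lambda_{E_k}$ times the error of best approximation.

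\vskip0.2cm
Throughout the paper, $K$ is the closed unit disk $\U$ and $\abs{e_0}=1$. All the $e_k$ then lie on the unit circle, and their structure was determined by Bia\l as-Cie\.z and Calvi \cite{BC}. Two sections of the same length differ, as sets, by a rotation \cite{Ch1}, so we may write $\Lambda_k$ for $\Lambda_{E_k}$. The size of $\Lambda_k$ depends on the binary expansion
\begin{equation}\label{exp}
k=\sum_{q\ge0}a_q2^q=2^{p_0}+\dots+2^{p_s},\qquad a_q\in\{0,1\},\quad 0\le p_0<\dots<p_s .
\end{equation}
We denote by $\sigma_1(k)=s+1$ and $\sigma_0(k)=p_s-s$ the numbers of ones and of zeros in this expansion.

\vskip0.2cm
The following estimates are known. Calvi and Phung \cite{CP} obtained $\Lambda_k=O(k\ln k)$ and $\Lambda_{2^n-1}=2^n-1$, and conjectured that $\Lambda_k\le k$. Chkifa \cite{Ch1} proved $\Lambda_k\le2k$ and $\Lambda_{2^pk}\le\Lambda_{2^p}\Lambda_k$, and Irigoyen \cite{Ir} bounded the polynomials $l_{j,E_k}$ by an absolute constant. In \cite{Ch2}, Chkifa estimated the quadratic Lebesgue function $(\sum_j\abs{l_{j,E_k}}^2)^{1/2}$ and arrived at
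\begin{equation}\label{Chkifa}
2^{\sigma_1(k)}-1\le\lambda_{E_k}(e_k)\le\Lambda_k\le3\sqrt{k\,(2^{\sigma_1(k)}-1)}
\end{equation}
(the last inequality is quoted in \cite{Ou} with $\sqrt3$ in place of $3$). Using the same function, Ouna\"{\i}es \cite{Ou} proved the conjecture in the stronger form
\begin{equation}\label{Ounaies}
\Lambda_k\le2^{-p_0/2}\,k .
\end{equation}
More recently, the estimates of \cite{Ch2} have been applied to multivariate interpolation by Hofmann and Hecht \cite{HH}, and Pouchol \cite{Po} has obtained bounds for other compact sets.

For most integers about half of the binary digits are ones, and then \eqref{Chkifa} and \eqref{Ounaies} only place $\Lambda_k$ between $k^{1/2+o(1)}$ and $k^{3/4+o(1)}$. We shall compute $\Lambda_k$ exactly, by showing that the middle inequality in \eqref{Chkifa} is always an equality.

\vskip0.2cm
As in \cite{Ch1,Ch2,Ou}, we remove one binary digit of $k$ at a time by grouping antipodal nodes. The new ingredient is a class of weighted Lebesgue functions for which this induction loses nothing. By a \emph{weight} we mean a continuous, even, $\pi$-periodic function $g:\R\to\R$. Writing $e_j=e^{2i\alpha_j}$, we set
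\[
\lambda^g_{E_k}(e^{2i\theta})=\sum_{j=0}^{k-1}\abs{l_{j,E_k}(e^{2i\theta})}\,g(\alpha_j-\theta).
\]
Let $\G$ be the set of weights whose restriction to $[0,\pi]$ is of class $C^2$ and satisfies
\begin{equation}\label{cone}
-g\le g''\le0 .
\end{equation}

\begin{proposition}\label{main}
For every Leja sequence of $\U$ with $\abs{e_0}=1$, every $k\ge1$ and every $g\in\G$,
\[
\lambda^g_{E_k}(z)\le\lambda^g_{E_k}(e_k),\qquad\abs z=1 .
\]
If $k\ge3$ is odd and $g\not\equiv0$, equality holds only for $z=e_k$.
\end{proposition}

\begin{remark}
The quadratic Lebesgue function does not have this property. For $k=5$ and $z=e_5e^{2i\theta}$, its square is $2+\cos8\theta+\frac14\sin8\theta\tan\theta$. This equals $3$ both at $\theta=0$ and at $\theta=\pi/4$, and its derivative at $\pi/4$ is not zero.
\end{remark}

The weight $g=1$ leads to our main result.

\begin{theorem}\label{theorem}
Let $k\ge1$ be expanded as in \eqref{exp} and let $2^n>k$. For every Leja sequence of $\U$ with $\abs{e_0}=1$,
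\begin{equation}\label{formula}
\Lambda_k=\lambda_{E_k}(e_k)=\sum_{j=1}^{2^n-1}\ \prod_{\substack{0\le q<n\\ a_q=0}}\Bigl|\cos\frac{2^qj\pi}{2^n}\Bigr|,
\end{equation}
an empty product being $1$. Moreover $\Lambda_{2k+1}=2\Lambda_k+1$ and, for $k\ge2$, the functions $\lambda_{E_k}$ and $\abs{w_k}$ have the same maximum points in $\U$.
\end{theorem}

For example, $\Lambda_5=1+2\sqrt2$, and $\Lambda_{2^n-2}=\cot(\pi/2^{n+1})-1$ for $n\ge2$. Formula \eqref{formula} also yields simple bounds. The first one below sharpens both \eqref{Chkifa} and \eqref{Ounaies}. The second replaces by $4/\pi$ the factor $\sqrt2$ that each binary zero contributes to the upper bound in \eqref{Chkifa}.

\begin{corollary}\label{bounds}
Let $k\ge1$ be expanded as in \eqref{exp}.
\begin{enumerate}
\item[(i)] We have $\Lambda_k\le\sqrt{k\,(2^{\sigma_1(k)}-1)}\le2^{-p_0/2}k$. The first inequality is strict unless $k=2$ or $k+1$ is a power of $2$.
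\item[(ii)] We have
\[
1+\Lambda_k\le2^{\sigma_1(k)}\Bigl(\frac4\pi\Bigr)^{\sigma_0(k)} .
\]
For each $r\ge0$, the supremum of $2^{-\sigma_1(k)}(1+\Lambda_k)$ over all $k$ with $\sigma_0(k)=r$ is exactly $(4/\pi)^r$.
\item[(iii)] With $d_0=p_0$ and $d_j=p_j-p_{j-1}-1$ for $1\le j\le s$, we have
\[
\prod_{j=0}^s\bigl(1+\Lambda_{2^{d_j}}\bigr)\le1+\Lambda_k\le\prod_{j=0}^s\bigl(1+\Lambda_{2^{d_j+1}}\bigr).
\]
In particular, $\Lambda_k\sim\bigl(\frac{2\ln2}{\pi}\bigr)^{s+1}d_0\cdots d_s$ when $s$ is fixed and $\min_jd_j\to\infty$.
\end{enumerate}
\end{corollary}

It follows that neither of the exponents $1/2$ and $3/4$ is the typical one.

\begin{corollary}\label{typical}
There is a constant $\gamma$, with $0.6<\gamma\le\frac12\log_2\frac8\pi<0.675$, such that for every $\varepsilon>0$ the integers $k$ satisfying $k^{\gamma-\varepsilon}\le\Lambda_k\le k^{\gamma+\varepsilon}$ have natural density one.
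\end{corollary}

\section{Proof of Proposition \ref{main}}

We start from the factorization
\begin{equation}\label{nodal}
w_k(z)=\prod_{q:\,a_q=1}\bigl(z^{2^q}+e_k^{2^q}\bigr).
\end{equation}
It is a form of the structure results of \cite{BC,CP}, and we include the short proof. It is trivial for $k=0$. Assume it for $k$, let $m$ be the least index with $a_m=0$, and put $\rho=e^{i\pi/2^m}e_k$. Since $(z-e_k)\prod_{q<m}(z^{2^q}+e_k^{2^q})=z^{2^m}+\rho^{2^m}$, the polynomial $w_{k+1}$ is the product of the factors $z^{2^q}+\rho^{2^q}$ over the positions $q$ of the ones of $k+1$. Its modulus is maximal on $\U$ exactly when $z^{2^q}=\rho^{2^q}$ for all these $q$. Hence $\rho$ may be replaced by $e_{k+1}$, and \eqref{nodal} follows.

For each $k$ we rotate the disk so that $e_k=1$, and we write $z=e^{2i\theta}$ with $\theta\in\R/\pi\Z$. By \eqref{nodal}, $\abs{w_k(z)}=2^{\sigma_1(k)}u_k(\theta)$, where
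\[
u_k(\theta)=\prod_{q:\,a_q=1}\abs{\cos2^q\theta},\qquad0\le u_k\le u_k(0)=1 .
\]
The nodes are the points $e^{2i\alpha}$ with $\alpha$ in the zero set $X_k\subset\R/\pi\Z$ of $u_k$. We have $0\notin X_k$, $-X_k=X_k$, and
\[
X_0=\emptyset,\qquad X_{2N}=\{\alpha:2\alpha\in X_N\},\qquad X_{2N+1}=X_{2N}\cup\{\pi/2\}.
\]
Thus $X_{2N}$ consists of $N$ pairs $\{\alpha,\alpha+\pi/2\}$ and does not contain $\pi/2$. For $\alpha\in X_k$ and any weight $g$, put
\[
\ell_k(\alpha,\theta)=\prod_{\alpha'\in X_k\setminus\{\alpha\}}\frac{\abs{\sin(\alpha'-\theta)}}{\abs{\sin(\alpha'-\alpha)}},\qquad m_k(\alpha)=\ell_k(\alpha,0),
\]
\[
\Phi_k[g](\theta)=\sum_{\alpha\in X_k}\ell_k(\alpha,\theta)\,g(\alpha-\theta).
\]
Then $m_k(-\alpha)=m_k(\alpha)>0$ and $\Phi_k[g](\theta)=\lambda^g_{E_k}(e^{2i\theta})$. We have to prove that $\Phi_k[g](\theta)\le\Phi_k[g](0)$ for $g\in\G$.

As a function of $\theta$, the product $\ell_k(\alpha,\theta)\abs{\sin(\alpha-\theta)}$ is a constant multiple of $u_k$. Evaluating at $\theta=0$ we get
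\begin{equation}\label{transfer}
\ell_k(\alpha,\theta)\abs{\sin(\alpha-\theta)}=u_k(\theta)\,m_k(\alpha)\abs{\sin\alpha},
\end{equation}
and summation over $\alpha$ gives
\begin{equation}\label{sine}
\Phi_k[\abs{\sin}](\theta)=u_k(\theta)\,\Phi_k[\abs{\sin}](0).
\end{equation}
Grouping the factors belonging to $\alpha'$ and $\alpha'+\pi/2$, as in \cite{Ch2,Ou}, we find for $\alpha\in X_{2N}$
\begin{equation}\label{rec}
\begin{gathered}
\ell_{2N}(\alpha,\theta)=\abs{\cos(\alpha-\theta)}\,\ell_N(2\alpha,2\theta),\\
\ell_{2N+1}(\alpha,\theta)=\frac{\abs{\cos\theta}}{\abs{\cos\alpha}}\,\ell_{2N}(\alpha,\theta),\qquad
\ell_{2N+1}(\pi/2,\theta)=u_N(2\theta).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{recm}
m_{2N}(\alpha)=\abs{\cos\alpha}\,m_N(2\alpha),\qquad m_{2N+1}(\alpha)=m_N(2\alpha),\qquad m_{2N+1}(\pi/2)=1 .
\end{equation}
Define two positive linear operators on weights by
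\[
(T_1g)(2x)=g(x)+g(x+\pi/2),\qquad T_0g=T_1(g\abs{\cos}).
\]
From \eqref{rec} and \eqref{recm} we obtain
\begin{align}
\Phi_{2N}[g](\theta)&=\Phi_N[T_0g](2\theta),\label{even}\\
\Phi_{2N+1}[g](0)&=g(\pi/2)+\Phi_N[T_1g](0).\label{odd}
\end{align}
The main task is to find a substitute for \eqref{odd} when $\theta\ne0$. For this purpose we associate with each $g\in\G$
\[
\kappa=g(\pi/2),\qquad h=g-\kappa\abs{\sin},\qquad\widehat g(x)=g(x)\operatorname{sgn}(\sin x),
\]
and the weight
\[
Sg=T_1(h\cos^2)+\sqrt2\,\kappa\abs{\sin}.
\]

\begin{lemma}\label{elementary}
Let $g\in\G$.
\begin{enumerate}
\item[(a)] On $\R$ we have $0\le g(0)\le g\le\kappa$ and $h\ge0$. On $[0,\pi/2]$ we have $g'\ge0$, $h'\le0$ and $h\le g(0)\cos$.
\item[(b)] If $0<\alpha<\pi$ and $\abs\theta\le\pi/2$, then $\widehat g(\alpha+\theta)+\widehat g(\alpha-\theta)\le2g(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
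(a) By \eqref{cone}, $g$ is nonnegative and concave on $[0,\pi]$. It is also symmetric about $\pi/2$, which gives the assertions on $g$. Since $h(\pi/2)=h'(\pi/2)=0$ and $h''+h=g''+g\ge0$ on $[0,\pi]$, we have
\[
h(x)=\int_x^{\pi/2}\sin(t-x)\,(g''+g)(t)\,dt,\qquad0\le x\le\pi/2 .
\]
Hence $h\ge0$ and $h'\le0$ on this interval, and $h\ge0$ on $\R$ because $h$ is a weight. The inequality $\sin(t-x)\le\sin t\cos x$ gives $h(x)\le h(0)\cos x=g(0)\cos x$.

(b) Since $\widehat g(\pi-x)=\widehat g(x)$, we may assume $\alpha\le\pi/2$ and $\theta\ge0$. If $\theta\le\alpha$, the claim follows from $\widehat g\le g$ and concavity. If $\theta>\alpha$, concavity and $g(0)\ge0$ give
\[
\widehat g(\alpha+\theta)+\widehat g(\alpha-\theta)=g(\theta+\alpha)-g(\theta-\alpha)\le g(2\alpha)-g(0)\le2g(\alpha).\qedhere
\]
\end{proof}

\begin{lemma}\label{invariance}
If $g\in\G$, then $T_0g$, $T_1g$ and $Sg$ belong to $\G$, and $Sg\le T_1g$. If in addition $g>0$, then $T_0g$ is strictly concave on $[0,\pi]$.
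\end{lemma}

\begin{proof}
Let $0\le x\le\pi/2$ and $y=\pi/2-x$. For any weight $f$ we have $(T_1f)(2x)=f(x)+f(y)$, so the three functions are of class $C^2$ on $[0,\pi]$. If $F$ is one of them and $Y(x)=F(2x)$, condition \eqref{cone} for $F$ reads
\[
Y''\le0\quad\text{and}\quad Y''+4Y\ge0\qquad\text{on }[0,\pi/2].
\]
For $F=T_1g$ this is immediate. In the other two cases we use Lemma \ref{elementary}(a).

For $F=T_0g$ we have $Y(x)=\varphi(x)+\varphi(y)$ with $\varphi=g\cos$. On $[0,\pi/2]$,
\begin{align*}
\varphi''&=(g''-g)\cos-2g'\sin\le-g\cos,\\
\varphi''+4\varphi&=(g''+g)\cos+2(h\cos-h'\sin)\ge0,
\end{align*}
where we used $g\cos-g'\sin=h\cos-h'\sin$. This proves both assertions on $T_0g$.

For $F=Sg$ we have $Y(x)=\psi(x)+\psi(y)+\sqrt2\kappa\sin2x$ with $\psi=h\cos^2$. Since
\[
(\psi''+4\psi)(x)=(h''+h)(x)\cos^2x-2h'(x)\sin2x+(2-\cos^2x)h(x)\ge0,
\]
we get $Y''+4Y\ge0$. To prove $Y''\le0$, write $Y=Y_1-\kappa Y_2$, where
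\[
Y_1=g(x)\cos^2x+g(y)\sin^2x,\qquad Y_2=\sin x\cos^2x+\cos x\sin^2x-\sqrt2\sin2x .
\]
On the one hand,
\[
Y_1''=g''(x)\cos^2x+g''(y)\sin^2x-2\bigl(g'(x)+g'(y)\bigr)\sin2x+2\bigl(g(y)-g(x)\bigr)\cos2x\le2\kappa,
\]
because the first three terms are nonpositive and $0\le g\le\kappa$. On the other hand, put $t=\sin x+\cos x\in[1,\sqrt2]$, so that $\sin2x=t^2-1$. From $(\sin x\cos^2x)''=2\sin x-9\sin x\cos^2x$ and the same identity at $y$, we obtain
\[
Y_2''=2t+\Bigl(4\sqrt2-\frac92t\Bigr)\sin2x\ge2t-\frac t2(t^2-1)=2+\frac{(t-1)(4-t-t^2)}2\ge2 .
\]
Therefore $Y''\le0$, and $Sg\in\G$.

Finally, $g-h\cos^2\ge g-h=\kappa\abs{\sin}$, whence
\[
(T_1g-Sg)(2x)\ge\kappa\bigl(t-\sqrt2(t^2-1)\bigr)=\kappa(\sqrt2-t)(\sqrt2\,t+1)\ge0 .\qedhere
\]
\end{proof}

The next lemma is the required extension of \eqref{odd}.

\begin{lemma}\label{key}
For $g\in\G$, $N\ge0$ and $\theta\in\R$,
\begin{equation}\label{keyineq}
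\Phi_{2N+1}[g](\theta)\le\Phi_N[Sg](2\theta)+u_N(2\theta)\bigl(\kappa+\Phi_N[T_1g-Sg](0)\bigr).
\end{equation}
The inequality is strict if $N\ge1$, $\kappa>0$, $u_N(2\theta)>0$ and $\theta\notin\pi\Z$.
\end{lemma}

\begin{proof}
Put $U=u_N(2\theta)$ and $\psi=h\cos^2$. By periodicity and continuity we may assume $\abs\theta\le\pi/2$ and $U>0$. Let $\alpha\in X_{2N}$, represented in $(0,\pi)$, and let $\beta=\alpha-\theta$. As $U>0$, we have $\sin2\beta\ne0$. By \eqref{transfer} and \eqref{rec},
\begin{equation}\label{two}
\ell_N(2\alpha,2\theta)=Um_N(2\alpha)\frac{\abs{\sin2\alpha}}{\abs{\sin2\beta}},\qquad
\ell_{2N+1}(\alpha,\theta)=Um_N(2\alpha)\frac{\cos\theta\sin\alpha}{\abs{\sin\beta}} .
\end{equation}
Substituting $\cos\theta=\cos\alpha\cos\beta+\sin\alpha\sin\beta$ and $g=h+\kappa\abs{\sin}$, we find
\[
\frac{\cos\theta\sin\alpha}{\abs{\sin\beta}}\,g(\beta)=\frac{\sin\alpha\cos\alpha\cos\beta}{\abs{\sin\beta}}\,h(\beta)+R(\alpha,\theta),
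\]
where
\[
R(\alpha,\theta)=\kappa\sin\alpha\cos\alpha\cos(\alpha-\theta)+\widehat g(\alpha-\theta)\sin^2\alpha .
\]
Since $h\ge0$, the term containing $h(\beta)$ is at most $\psi(\beta)\abs{\sin2\alpha}/\abs{\sin2\beta}$. Hence, by \eqref{two},
\[
\ell_{2N+1}(\alpha,\theta)\,g(\beta)\le\ell_N(2\alpha,2\theta)\,\psi(\beta)+Um_N(2\alpha)R(\alpha,\theta).
\]
We sum over $\alpha\in X_{2N}$ and add the contribution of the node $\pi/2$, which is $Ug(\pi/2-\theta)\le U\kappa$. This gives
\begin{equation}\label{summed}
\Phi_{2N+1}[g](\theta)\le\Phi_N[T_1\psi](2\theta)+U\Bigl(\kappa+\sum_{\alpha\in X_{2N}}m_N(2\alpha)R(\alpha,\theta)\Bigr).
\end{equation}

The map $\alpha\mapsto\pi-\alpha$ preserves $X_{2N}$ and $m_N(2\alpha)$, and $R(\pi-\alpha,\theta)=R(\alpha,-\theta)$. In the last sum we may therefore replace $R(\alpha,\theta)$ by its even part in $\theta$. By Lemma \ref{elementary}(b),
\begin{equation}\label{sym}
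\begin{split}
\frac{R(\alpha,\theta)+R(\alpha,-\theta)}2&\le\kappa\sin\alpha\cos^2\alpha\cos\theta+g(\alpha)\sin^2\alpha\\
&\le\kappa\sin\alpha\cos^2\alpha+g(\alpha)\sin^2\alpha=g(\alpha)-\psi(\alpha).
\end{split}
\end{equation}
Thus \eqref{summed} implies
\[
\Phi_{2N+1}[g](\theta)\le\Phi_N[T_1\psi](2\theta)+U\bigl(\kappa+\Phi_N[T_1g-T_1\psi](0)\bigr).
\]
By \eqref{sine}, the right-hand side does not change if the same multiple of $\abs{\sin}$ is added to $T_1\psi$ in both places. Adding $\sqrt2\kappa\abs{\sin}$ gives \eqref{keyineq}. Under the additional assumptions, $X_{2N}$ is not empty and the second inequality in \eqref{sym} is strict, so \eqref{keyineq} is strict.
\end{proof}

We can now prove, by induction on $k$, that $\Phi_k[g](\theta)\le\Phi_k[g](0)$ for all $g\in\G$ and all $\theta$. For $k=0$ both sides vanish. For $k=2N\ge2$, we apply \eqref{even} and the induction hypothesis to $T_0g\in\G$. For $k=2N+1$, we apply Lemma \ref{key} and the induction hypothesis to $Sg\in\G$. Since $u_N\le1$, $\kappa\ge0$ and $T_1g-Sg\ge0$, we get
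\[
\Phi_{2N+1}[g](\theta)\le\Phi_N[Sg](0)+\kappa+\Phi_N[T_1g-Sg](0)=\Phi_{2N+1}[g](0),
\]
the equality being \eqref{odd}.

Suppose finally that $N\ge1$, $g\not\equiv0$ and $\theta\notin\pi\Z$. Then $\kappa>0$, so the last inequality is strict when $u_N(2\theta)<1$. When $u_N(2\theta)=1$, it is strict by the second part of Lemma \ref{key}. Proposition \ref{main} is proved.\qed

\section{Proof of Theorem \ref{theorem} and of its corollaries}

\begin{proof}[Proof of Theorem \ref{theorem}]
The function $\lambda_{E_k}$ is subharmonic, so its maximum over $\U$ is attained on the circle. As $1\in\G$, Proposition \ref{main} gives
\begin{equation}\label{sum}
\Lambda_k=\lambda_{E_k}(e_k)=\Phi_k[1](0)=\sum_{\alpha\in X_k}m_k(\alpha).
\end{equation}
By \eqref{recm} and induction on $n$,
\begin{equation}\label{m}
m_k(\alpha)=\prod_{q<n,\ a_q=0}\abs{\cos2^q\alpha},\qquad\alpha\in X_k,\quad k<2^n .
\end{equation}
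The set $X_k$ is contained in $\{j\pi/2^n:1\le j<2^n\}$. Every point $\alpha$ of the latter set satisfies $\cos2^q\alpha=0$ for some $q<n$. If $\alpha\notin X_k$, then $a_q=0$ for this $q$, and the product in \eqref{m} vanishes. This proves \eqref{formula}.

Since $T_11=2$, identity \eqref{odd} gives $\lambda_{E_{2k+1}}(e_{2k+1})=2\lambda_{E_k}(e_k)+1$, a relation already noted in \cite{Ch2}. By \eqref{sum}, it means that $\Lambda_{2k+1}=2\Lambda_k+1$.

Now let $k=2^pk'\ge2$ with $k'$ odd. By \eqref{even}, $\Phi_k[1](\theta)=\Phi_{k'}[T_0^p1](2^p\theta)$. We claim that this is maximal exactly when $2^p\theta\in\pi\Z$. For $k'\ge3$ this follows from Proposition \ref{main}, as $T_0^p1\in\G$ and $T_0^p1\ge1$. For $k'=1$ we have $p\ge1$ and the function equals $(T_0^p1)(\pi/2-2^p\theta)$, so the claim follows from the strict concavity in Lemma \ref{invariance}. The condition $2^p\theta\in\pi\Z$ is equivalent to $u_k(\theta)=1$. Hence $\lambda_{E_k}$ and $\abs{w_k}$ have the same maximum points on the circle. Being subharmonic and not constant, they have none inside.
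\end{proof}

For the corollaries we use an operator form of the theorem. Set $\Lambda_0=0$. Since $(T_0g)(0)=g(0)$ and $(T_1g)(0)=g(0)+g(\pi/2)$, identities \eqref{even} and \eqref{odd} give
\[
g(0)+\Phi_{2N+a}[g](0)=(T_ag)(0)+\Phi_N[T_ag](0),\qquad a\in\{0,1\}.
\]
We iterate this from $g=1$. By \eqref{sum} and Lemmas \ref{elementary}(a) and \ref{invariance}, we obtain for $0\le k<2^n$
\begin{equation}\label{operator}
1+\Lambda_k=G(0)=\min G,\qquad\text{where}\quad G=T_{a_{n-1}}\cdots T_{a_0}1\in\G .
\end{equation}
Also, \eqref{sum} and \eqref{m} give back the classical value for the roots of unity:
\begin{equation}\label{roots}
\Lambda_{2^d}=2^{-d}\sum_{j=0}^{2^d-1}\frac1{\sin\bigl((2j+1)\pi/2^{d+1}\bigr)}=\frac{2\ln2}{\pi}\,d+O(1).
\end{equation}

\begin{proof}[Proof of Corollary \ref{bounds}]
(i) By \eqref{recm}, the numbers $c_k=\sum_{\alpha\in X_k}m_k(\alpha)^2$ satisfy $c_0=0$, $c_{2N}=c_N$ and $c_{2N+1}=2c_N+1$. Hence $c_k=2^{\sigma_1(k)}-1$, as found in \cite{Ch2}. The first inequality follows from \eqref{sum} and the Cauchy--Schwarz inequality, and the second from $p_j-p_0\ge j$.

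Equality in the first forces $m_k$ to be constant on $X_k$. If $k$ is odd, the constant is $m_k(\pi/2)=1$, so $k=c_k=2^{\sigma_1(k)}-1$. If $k$ is even, comparing $m_k(\alpha)$ with $m_k(\alpha+\pi/2)$ gives $\abs{\cos\alpha}=\abs{\sin\alpha}$ on $X_k$, so $k=2$.

(ii) Let $\langle f\rangle$ denote the mean value of a weight $f$, which is also its mean over $[0,\pi/2]$. Clearly $\langle T_1f\rangle=2\langle f\rangle$. On $[0,\pi/2]$, every $g\in\G$ is nondecreasing and the cosine is decreasing. Chebyshev's integral inequality thus gives
\[
\langle T_0g\rangle=2\langle g\abs{\cos}\rangle\le2\langle g\rangle\langle\abs{\cos}\rangle=\frac4\pi\langle g\rangle .
\]
The bound follows from \eqref{operator} with $n=p_s+1$, because $\min G\le\langle G\rangle$.

For the sharpness, the case $r=0$ is settled by $k=1$. Let $r\ge1$. The values of $2^{-m}T_1^mf$ are Riemann sums of $f$, and converge uniformly to $\langle f\rangle$ as $m\to\infty$. As $\langle T_01\rangle=4/\pi$, for any $0<c<4/\pi$ we have $T_1^mT_01\ge2^mc$ when $m$ is large. By positivity, $(T_1^mT_0)^r1\ge2^{mr}c^r$. In view of \eqref{operator}, this gives an integer $k$ with $\sigma_1(k)=mr$, $\sigma_0(k)=r$ and $1+\Lambda_k\ge2^{\sigma_1(k)}c^r$.

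(iii) By Lemma \ref{elementary}(a), every $g\in\G$ satisfies $g\le g(0)\cos+\kappa\sin$ on $[0,\pi/2]$. Hence $(T_1g)(2x)\le(g(0)+\kappa)(\cos x+\sin x)$ there, and $F=T_1g\in\G$ satisfies
\begin{equation}\label{squeeze}
F(0)\le F\le F(0)\,T_01 .
\end{equation}
Put $F_{-1}=1$ and $F_j=T_1T_0^{d_j}F_{j-1}$ for $0\le j\le s$. All these functions satisfy \eqref{squeeze}. By \eqref{operator}, $F_s(0)=1+\Lambda_k$ and $(T_1T_0^d1)(0)=1+\Lambda_{2^d}$. Applying $T_1T_0^{d_j}$ to \eqref{squeeze} for $F_{j-1}$ and evaluating at $0$, we get
\[
1+\Lambda_{2^{d_j}}\le\frac{F_j(0)}{F_{j-1}(0)}\le1+\Lambda_{2^{d_j+1}} .
\]
It remains to multiply over $j$. The asymptotic formula then follows from \eqref{roots}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{typical}]
Let $a_0,a_1,\dots$ be independent digits, uniformly distributed in $\{0,1\}$, and let $\tau$ be the shift on digit sequences. Put $k_n=\sum_{q<n}a_q2^q$ and
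\[
W_n=\log_2(1+\Lambda_{k_n})=\log_2\min\bigl(T_{a_{n-1}}\cdots T_{a_0}1\bigr).
\]
We have $0\le W_n\le n$ by \eqref{formula}, and $W_{m+n}\ge W_m+W_n\circ\tau^m$ because $T_0$ and $T_1$ are positive. Since $\tau$ is ergodic, Kingman's theorem \cite{Ki} states that, for such a sequence, $W_n/n$ converges almost surely to a constant $\gamma$.

The convergence also holds in probability. Hence all but $o(2^n)$ of the integers $k<2^n$ satisfy both $\abs{\log_2(1+\Lambda_k)-\gamma n}\le\varepsilon n/2$ and $\log_2k\ge n-\sqrt n$. This proves the assertion on the density.

By the law of large numbers, $\sigma_0(k_n)/n$ and $\sigma_1(k_n)/n$ tend to $1/2$ almost surely, so Corollary \ref{bounds}(ii) gives $\gamma\le\frac12\log_2\frac8\pi$. Similarly, the block formed by two ones separated by exactly $d$ zeros has almost surely frequency $2^{-d-2}$, so Corollary \ref{bounds}(iii) gives
\[
\gamma\ge\sum_{d\ge0}2^{-d-2}\log_2(1+\Lambda_{2^d}).
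\]
The sequence $(\Lambda_{2^d})$ is nondecreasing, by \eqref{operator} and $T_01\ge1$. From \eqref{roots} we have $\Lambda_1=1$, $\Lambda_2>1.41$, $\Lambda_4>1.84$ and $\Lambda_8>2.28$. Therefore
\[
\gamma\ge\frac14+\frac{\log_22.41}8+\frac{\log_22.84}{16}+\frac{\log_23.28}{16}>0.6 .\qedhere
\]
\end{proof}

\end{document}
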